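\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}^{1,2}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{center}
{\LARGE\textbf{Comparison inequalities on Wiener space\\[4pt] without orthogonality}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

{\small\noindent\textbf{Abstract:} Nourdin, Peccati and Viens proved that two centered random fields on Wiener space satisfy $\E\sup F\le\E\sup G$ if their random canonical metrics are ordered, $\Delta_F\le\Delta_G$, and if the fields are orthogonal in a strong Malliavin sense. We study what happens when orthogonality is removed. If $F$ and $G$ lie in the same Wiener chaos, of any order, then $\Delta_F\le\Delta_G$ alone gives $\E\sup F\le\E\sup G+\E\sup(-G)$. This bound is optimal on every chaos of even order. Both inequalities are cases of one theorem for general fields. If $F$ and $G$ are sums of chaoses of orders at most $p$ and $q$, the bound holds with an extra factor $pq$; this follows from a comparison inequality which requires no joint assumption and no bound on the degrees. Polynomial growth of the factor is unavoidable, so that no Sudakov-Fernique inequality holds on the whole of $\D$ under $\Delta_F\le\Delta_G$ alone. We also prove versions of Slepian type, in the convex order.}

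\section{Introduction}

For centered Gaussian fields $F$ and $G$ on a set $T$, the Sudakov-Fernique inequality turns the inequalities $\E[(F_t-F_s)^2]\le\E[(G_t-G_s)^2]$ into $\E\sup F\le\E\sup G$; see \cite{AT}. The joint law of $F$ and $G$ plays no role. Nourdin, Peccati and Viens \cite{NPV} extended this to non-Gaussian fields on Wiener space. Their substitute for the canonical metric is random, so the joint law matters, and they restrict it by an orthogonality condition. That condition is the subject of this paper. We first fix notation; the facts from Malliavin calculus that we use are in \cite[Chapter 2]{NPbook}.

\begin{defi}\label{defs}
Let $W$ be an isonormal Gaussian process over an infinite-dimensional real separable Hilbert space $\HH$. Write $D$ for the Malliavin derivative, $\D$ for its domain, and $L^{-1}$ for the pseudo-inverse of the Ornstein-Uhlenbeck generator $L$. Let $\cH_q$ be the $q$th Wiener chaos and $\cP_q=\cH_1\oplus\dots\oplus\cH_q$. For $X,Y\in\D$, put
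\[
\Gamma_{X,Y}=\langle DX,-DL^{-1}Y\rangle_\HH .
\]
A \emph{field} is a family $F=\{F_t\}_{t\in T}$ of centered elements of $\D$. For two fields, put
\[
\Delta_{F,G}(s,t)=\Gamma_{F_t-F_s,\,G_t-G_s},\qquad \Delta_F=\Delta_{F,F}.
\]
An inequality between such quantities is required to hold almost surely for each pair $(s,t)$. For any family of centered random variables, put
\[
M(F)=\sup\Big\{\E\big[\max_{t\in T_0}F_t\big]:\ T_0\subset T\text{ finite}\Big\}\in[0,\infty].
\]
\end{defi}

\begin{rem}\label{basic}
(i) If $F$ is separable, then $M(F)=\E[\sup_T F]$, and $M(F)+M(-F)$ is the expected range $\E[\sup_{s,t}(F_t-F_s)]$.

(ii) If $Y\in\cH_q$, then $\Gamma_{X,Y}=q^{-1}\langle DX,DY\rangle_\HH$. Thus $\Gamma$ is symmetric and non-negative on a single chaos. It loses both properties on sums of chaoses. For instance, if $\xi\in\cH_1$ is standard and $X=\xi+\xi^2-1$, then $\Gamma_{X,X}=(1+\xi)(1+2\xi)$.
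\end{rem}

In this notation, Theorem 2.1 of \cite{NPV} states that $M(F)\le M(G)$ whenever
\begin{equation}\label{order}
\Delta_F\le\Delta_G
\end{equation}
and
\begin{equation}\label{orth}
\Gamma_{F_s,G_t}=\Gamma_{G_t,F_s}=0\qquad\text{for all }s,t\in T.
\end{equation}
(The statement in \cite{NPV} displays one of the two identities in \eqref{orth}; the proof uses both.) As observed there, \eqref{orth} can be dropped when one field is in the first chaos, because that field may be replaced by an independent copy. When both sides of \eqref{order} are random, passing to an independent copy generally destroys \eqref{order}.

The later developments known to us keep a Gaussian object on one side. This is so for the quantitative comparisons of Chernozhukov, Chetverikov and Kato \cite{CCK}, Koike \cite{K}, and Peccati and Turchi \cite{PT}, and for the convex domination of subgaussian vectors \cite{vH,ST}. On a single chaos, decoupling \cite{dG} followed by the Gaussian inequality yields a comparison whose constant depends on the order. This route uses that $\Delta_F$ is a squared Hilbert distance, which fails for sums of chaoses.

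An elementary example shows that \eqref{orth} cannot simply be deleted.

\begin{prop}\label{easy}
There are fields $F,G$ in $\cH_2$, indexed by two points, such that $\Delta_F=\Delta_G$ and $M(F)>M(G)=M(-G)$.
\end{prop}

Indeed, take $F_0=G_0=0$, $F_1=\xi_1^2+\xi_2^2-2$ and $G_1=\xi_1^2-\xi_2^2$, where $\xi_1,\xi_2\in\cH_1$ are independent and standard. Both metrics equal $2(\xi_1^2+\xi_2^2)$. The variable $F_1/2+1$ is standard exponential, and $G_1/2$ is a product of two independent standard normals. Hence $M(F)=2/e$ and $M(\pm G)=2/\pi$.

The right question is therefore for which constants $C$ the single hypothesis \eqref{order} implies
\begin{equation}\label{question}
M(F)\le C\,\big(M(G)+M(-G)\big).
\end{equation}
We show that $C=1$ works on every chaos, and is optimal when the order is even. On $\cP_n$ the best constant lies between $n^{1/4-o(1)}$ and $n^2$. On $\D$ no constant works. We also find that \eqref{question} with $C=1$ only requires control of the \emph{antisymmetric} part of the cross term $\Delta_{F,G}$.

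Our basic tool is the integration by parts formula of \cite{NP}. Call $f\in C^2(\R^d)$ a \emph{test function} if it is convex and its derivatives of orders one and two are bounded. Given such an $f$ and vectors $U,V$ with centered components in $\D$, set
\[
[U,V]_x=\sum_{i,j=1}^d\partial_{ij}f(x)\,\Gamma_{U_j,V_i},\qquad x\in\R^d.
\]
This bracket is bilinear in $(U,V)$. The identity $\E[XY]=\E[\Gamma_{X,Y}]$ for centered $Y$ (see \cite[Theorem 2.9.1]{NPbook}) and the chain rule give
\begin{equation}\label{parts}
\E\langle\nabla f(U),V\rangle=\E\big[\,[U,V]_U\big].
\end{equation}

Section \ref{SF} contains an extension of the theorem of \cite{NPV} and the optimal inequality on a chaos. Section \ref{NJ} compares arbitrary fields under \eqref{order} alone, and deduces \eqref{question} for finite sums of chaoses. Section \ref{SL} treats convex functionals. Section \ref{CE} gives the counterexamples and lists the questions that we leave open.

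\section{Results of Sudakov-Fernique type}\label{SF}

As in \cite{C,NPV}, we replace the maximum by a smooth approximation and interpolate. Two things change: we use convexity, and the path of interpolation is adapted to the size of the cross terms. The passage to the sum and difference of the two fields is familiar from Burkholder's work on differential subordination \cite{B}, of which \eqref{order} is an analogue.

\begin{thm}\label{main}
Let $F$ and $G$ be fields on $T$ such that
\begin{equation}\label{H}
\Delta_F+|\Delta_{F,G}-\Delta_{G,F}|\le\Delta_G .
\end{equation}
\begin{itemize}
\item[(a)] One has $M(F+G)\le 2M(G)$ and $M(F)\le M(G)+M(-G)$.
\item[(b)] If moreover $|\Delta_{F,G}|\le\rho\Delta_G$ and $|\Delta_{G,F}|\le\rho\Delta_G$ for some $\rho\in[0,1)$, then
\[
M(F+\rho G)\le(1+\rho)M(G)\qquad\text{and}\qquad M(F)\le\frac{1+\rho}{2}\big(M(G)+M(-G)\big).
\]
\end{itemize}
\end{thm}

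\begin{rem}
Under \eqref{orth}, condition \eqref{H} is \eqref{order}, and the first inequality in (b) with $\rho=0$ is Theorem 2.1 of \cite{NPV}. Part (a) is the other endpoint, $\rho=1$, where the symmetric part of the cross term is unrestricted.
\end{rem}

On a single chaos the cross term is symmetric, so \eqref{H} again reduces to \eqref{order}. The same argument covers two different chaoses.

\begin{thm}\label{chaos}
Let $F$ be a field in $\cH_p$ and $G$ a field in $\cH_q$, with $\Delta_F\le\Delta_G$. Then
\[
M(F)\le\frac{p+q}{2\sqrt{pq}}\big(M(G)+M(-G)\big).
\]
In particular, if $p=q$, then $M(F)\le M(G)+M(-G)$ whatever the value of $q$.
\end{thm}

\noindent\textit{Proof of Theorem \ref{main}.}

\emph{Step 1: smoothing.} We may assume that $T=\{1,\dots,d\}$. For $\beta>0$, the function
\begin{equation}\label{soft}
f(x)=\frac1\beta\log\sum_{i=1}^d e^{\beta x_i}
\end{equation}
is a test function, and $0\le f(x)-\max_i x_i\le\beta^{-1}\log d$. With $h_i=\partial_if>0$, we have $\sum_ih_i=1$ and $\partial_{ij}f=\beta(h_i\mathbf 1_{i=j}-h_ih_j)$. Therefore
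\begin{equation}\label{weights}
[U,V]_x=\frac\beta2\sum_{i,j=1}^dh_i(x)h_j(x)\,\Delta_{U,V}(i,j).
\end{equation}
Abbreviate $A=[F,F]_x$, $B=[G,G]_x$, $P=[F,G]_x$ and $Q=[G,F]_x$. The weights in \eqref{weights} are positive. So, almost surely and for all $x$,
\begin{equation}\label{ABPQ}
B-A\ge|P-Q|,\qquad\text{and in case (b) also}\qquad |P|,|Q|\le\rho B .
\end{equation}

\emph{Step 2: case (a).} By convexity, $f(U+V)\ge f(U)+\langle\nabla f(U),V\rangle$. Together with \eqref{parts}, this shows that for any test function,
\begin{equation}\label{onestep}
[U,V]_x\ge0\ \text{ for all }x\text{, a.s.}\quad\Longrightarrow\quad\E f(U)\le\E f(U+V).
\end{equation}
Take $U=F+G$ and $V=G-F$. Then $[U,V]_x=B-A+P-Q\ge0$, whence $\E f(F+G)\le\E f(2G)$.

\emph{Step 3: case (b).} The function $\varphi(a,b)=\E f(aF+bG)$ is $C^1$. By \eqref{parts}, its derivative in the direction $(a',b')$ is the expectation of
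\begin{equation}\label{deriv}
aa'A+bb'B+ab'P+a'bQ,\qquad\text{evaluated at }x=aF+bG.
\end{equation}
For $|r|<1$, the flow of $(a',b')=(-(b+ra),\,a+rb)$ runs counterclockwise along the ellipses $a^2+2rab+b^2=\mathrm{const}$. Let $c=\sqrt{(1+\rho)/2}$.

First take $r=-\rho$. The flow carries $(1,\rho)$ to $(c,c)$ within the sector $\rho a\le b\le a$. There \eqref{deriv} equals
\[
(a^2-b^2)(\rho B+P)+(b-\rho a)\big(a(B-A)+b(P-Q)\big),
\]
which is non-negative by \eqref{ABPQ}.

Next take $r=\rho$. The flow carries $(c,c)$ to $(0,1+\rho)$ within the sector $0\le a\le b$. There \eqref{deriv} equals
\[
(b^2-a^2)(\rho B-Q)+a\big((b+\rho a)(B-A)+(a+\rho b)(P-Q)\big).
\]
This is non-negative as well, since $0\le a+\rho b\le b+\rho a$. Hence $\varphi(1,\rho)\le\varphi(0,1+\rho)$.

\emph{Step 4: conclusion.} Set $\rho=1$ in case (a). Letting $\beta\to\infty$, we obtain $M(F+\rho G)\le(1+\rho)M(G)$ in both cases. The hypotheses are unchanged when $G$ is replaced by $-G$, so also $M(F-\rho G)\le(1+\rho)M(-G)$. Finally, $2M(F)\le M(F+\rho G)+M(F-\rho G)$.\qed

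\medskip
\noindent\textit{Proof of Theorem \ref{chaos}.} Let $T$ be finite, and let $f$ be any test function for which $A\le B$ for all $x$, almost surely. By Remark \ref{basic}(ii) and the symmetry of the Hessian, $qP=pQ$. Put $\lambda=\sqrt{p/q}$, $U=F+\lambda G$ and $V=\lambda^{-1}G-F$. Then
\[
[U,V]_x=B-A+\lambda^{-1}P-\lambda Q=B-A\ge0 .
\]
By \eqref{onestep}, $\E f(F+\lambda G)\le\E f(\kappa G)$, where $\kappa=\lambda+\lambda^{-1}=(p+q)/\sqrt{pq}$. The same holds with $-G$ in place of $G$. By convexity,
\begin{equation}\label{chaosf}
\E f(F)\le\tfrac12\E f(\kappa G)+\tfrac12\E f(-\kappa G).
\end{equation}
By \eqref{weights}, this applies to the function \eqref{soft}. Let $\beta\to\infty$.\qed

\subsection{Example: optimality on every even chaos}\label{sharp}

Let $q$ be even and let $H_q$ be the $q$th Hermite polynomial. Take independent standard variables $\xi_i,\xi_j'\in\cH_1$ and numbers $a,b\ge0$. For $(i,j)\in\{1,\dots,n\}^2$, set
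\[
F_{ij}=aH_q(\xi_i)+bH_q(\xi'_j),\qquad G_{ij}=aH_q(\xi_i)-bH_q(\xi'_j).
\]
Then $\Gamma_{F_s,F_t}=\Gamma_{G_s,G_t}$ for all $s,t$, so $\Delta_F=\Delta_G$. The numbers $m_n=\E\max_{i\le n}H_q(\xi_i)$ tend to infinity, while $H_q$ is bounded from below. Therefore
\[
M(F)=(a+b)m_n,\qquad M(G)=am_n+O(1),\qquad M(-G)=bm_n+O(1).
\]
Now divide both fields by $m_n$. If a continuous function $\Psi$ satisfies $M(F)\le\Psi(M(G),M(-G))$ for all fields in $\cH_q$ obeying \eqref{order}, it follows that $\Psi(a,b)\ge a+b$ for all $a,b\ge0$. Thus the bound in Theorem \ref{main}(a), and in Theorem \ref{chaos} for even $p=q$, cannot be improved for any ratio of its two terms.

\subsection{Example: suprema of quadratic forms}

Let $\xi$ be a standard Gaussian vector in $\R^N$, and let $\{A_t\}$, $\{B_t\}$ be countable families of symmetric matrices. For $F_t=\langle A_t\xi,\xi\rangle-\operatorname{tr}A_t$ one has $\Delta_F(s,t)=2|(A_t-A_s)\xi|^2$. Hence, if $(A_t-A_s)^2\le(B_t-B_s)^2$ in the matrix order for all $s,t$, then
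\[
\E\sup_t\big(\langle A_t\xi,\xi\rangle-\operatorname{tr}A_t\big)\le\E\sup_{s,t}\big(\langle(B_t-B_s)\xi,\xi\rangle-\operatorname{tr}(B_t-B_s)\big).
\]
Condition \eqref{orth} would require every $A_s$ to anticommute with every $B_t$. For diagonal matrices, the inequality also follows from symmetrization and the contraction principle \cite[Chapter 4]{LT}. Theorem \ref{chaos} extends that classical fact, with the same constant, to arbitrary kernels of arbitrary order.

\section{A comparison with no joint assumption}\label{NJ}

On sums of chaoses, \eqref{order} gives no pointwise control of the cross terms. We avoid them by letting two independent noises drive the two fields. Let $W'$ be an independent copy of $W$, and let $(e_k)$ be an orthonormal basis of $\HH$. For a $\sigma(W)$-measurable $z\in L^2(\Omega;\HH)$, write $W'(z)=\sum_k\langle z,e_k\rangle_\HH W'(e_k)$. To a field $F$ we attach
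\[
\widehat F_t=W'(DF_t),\qquad \check F_t=W'(-DL^{-1}F_t).
\]
Given $W$, both families are centered and Gaussian. If $F$ is in the first chaos, both are copies of $F$.

\begin{thm}\label{general}
For any two fields $F$ and $G$ with $\Delta_F\le\Delta_G$,
\[
M(\check F)\le2\,M(\widehat G).
\]
\end{thm}

\begin{cor}\label{poly}
Let $F$ be a field in $\cP_p$ and $G$ any field with $\Delta_F\le\Delta_G$. Then $M(F)\le2p\,M(\widehat G)$. If in addition $G$ is in $\cP_q$, then
\[
M(F)\le pq\,\big(M(G)+M(-G)\big).
\]
\end{cor}

\noindent\textit{Proof of the corollary.} Apply Lemma \ref{rot} below to the maximum over a finite subset of $T$. It gives $M(F)\le pM(\check F)$ and, for $G$ in $\cP_q$, $2M(\widehat G)\le q(M(G)+M(-G))$. Combine these bounds with Theorem \ref{general}.\qed

\medskip
\noindent\textit{Proof of Theorem \ref{general}.} Let $T=\{1,\dots,d\}$, and let $f$ be any test function such that $[F,F]_x\le[G,G]_x$ for all $x$, almost surely. We shall prove that
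\begin{equation}\label{generalf}
\E f(\check F)\le\E f(2\widehat G).
\end{equation}
By \eqref{weights}, this applies to \eqref{soft}, and the theorem follows as $\beta\to\infty$. Let $W''$ be a third independent copy of $W$, and define the random vectors
\[
X=W'(DF),\qquad Y=W''(DG),\qquad U=W'(-DL^{-1}F)+W''(-DL^{-1}G).
\]

\emph{Step 1: integration by parts in the noises.} Given $(W,W'')$, the pair $(U,X)$ is Gaussian, $X$ is centered, and the covariance of $X_i$ and $U_j$ is $\Gamma_{F_i,F_j}$. Gaussian integration by parts gives $\E\langle\nabla f(U),X\rangle=\E[[F,F]_U]$. Conditioning on $(W,W')$ gives in the same way $\E\langle\nabla f(U),Y\rangle=\E[[G,G]_U]$. Consequently,
\begin{equation}\label{XY}
\E\langle\nabla f(U),X\rangle\le\E\langle\nabla f(U),Y\rangle .
\end{equation}

\emph{Step 2: the semigroup.} Let $(P_r)$ be the Ornstein-Uhlenbeck semigroup acting on $W$, with $W'$ and $W''$ held fixed. It is a strongly continuous Markov semigroup on $L^2$ of the product space, and it preserves expectations. The identity $-DL^{-1}=\int_0^\infty e^{-r}P_rD\,dr$ (see \cite[Section 2.9]{NPbook}) shows that
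\[
U=\int_0^\infty e^{-r}P_r(X+Y)\,dr .
\]
Hence $r^{-1}(U-P_rU)\to X+Y-U$ in $L^2$ as $r\downarrow0$. By convexity and Jensen's inequality,
\[
\E\langle\nabla f(U),U-P_rU\rangle\ge\E f(U)-\E f(P_rU)\ge0 .
\]
Since $\nabla f$ is bounded, we may divide by $r$ and pass to the limit:
\begin{equation}\label{accr}
\E\langle\nabla f(U),X+Y-U\rangle\ge0 .
\end{equation}

\emph{Step 3: conclusion.} By \eqref{XY} and \eqref{accr}, $\E\langle\nabla f(U),2Y-U\rangle\ge0$. Convexity then gives $\E f(2Y)\ge\E f(U)$. Moreover $\E[U\,|\,W,W']=\check F$, so $\E f(U)\ge\E f(\check F)$. As $Y$ has the law of $\widehat G$, this is \eqref{generalf}.\qed

\medskip
The next lemma is a vector-valued variant of the Gaussian Bernstein inequalities of Eskenazis and Ivanisvili \cite{EI}. We follow their argument, which rests on the rotation method of Maurey and Pisier \cite{P}. From now on, $\sigma$ is a uniform random sign independent of everything else.

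\begin{lemma}\label{rot}
Let $X$ be a vector with components in $\cP_n$, and let $f$ be convex and Lipschitz. Then
\[
\E f(\widehat X)\le\E f(n\sigma X)\qquad\text{and}\qquad\E f(X)\le\E f(n\check X).
\]
\end{lemma}

\noindent\textit{Proof.} The maps $X\mapsto\widehat X$ and $X\mapsto\check X$ are $L^2$-continuous on $\cP_n$. We may therefore assume that $X=g(\xi)$ and $-L^{-1}X=u(\xi)$, where $\xi=(W(e_k))_{k\le N}$ and $g,u$ are polynomial maps of degree at most $n$. Let $\xi'=(W'(e_k))_{k\le N}$ and
\[
\xi_\theta=\xi\cos\theta+\xi'\sin\theta,\qquad\xi'_\theta=-\xi\sin\theta+\xi'\cos\theta .
\]
The pair $(\xi_\theta,\xi_\theta')$ has the law of $(\xi,\xi')$. The interpolation formula of M.~Riesz \cite[Chapter X, \S3]{Z} states that every trigonometric polynomial $\psi$ of degree at most $n$ satisfies
\[
\psi'(0)=n\sum_{k=1}^{2n}(-1)^{k+1}c_k\,\psi(\theta_k),\qquad \theta_k=\frac{(2k-1)\pi}{2n},\quad c_k=\frac1{4n^2\sin^2(\theta_k/2)}.
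\]
Testing it on $1$ and on $\sin n\theta$ shows that the $c_k$ with $k$ odd sum to $1/2$, and so do those with $k$ even.

For $\psi(\theta)=g(\xi_\theta)$ we have $\psi'(0)=\widehat X$, and each $\psi(\theta_k)$ has the law of $X$. The first inequality follows by convexity.

For the second, take $\psi(\theta)=\frac{d}{d\theta}u(\xi_\theta)=\nabla u(\xi_\theta)\,\xi'_\theta$. Each $\psi(\theta_k)$ has the law of $\check X$, which is symmetric. Also
\[
\E[\psi'(0)\,|\,\xi]=\sum_k\big(\partial_{kk}u(\xi)-\xi_k\partial_ku(\xi)\big)=L\big(u(\xi)\big)=-X .
\]
Hence $\E f(X)\le\E f(-\psi'(0))\le\E f(n\check X)$.\qed

\section{A result of Slepian type}\label{SL}

Theorem 3.1 of \cite{NPV} compares $\E f(F)$ and $\E f(G)$ under the orthogonality condition and hypothesis \eqref{slep} below. For convex $f$, the preceding proofs remove orthogonality here too.

\begin{thm}\label{slepthm}
Let $F,G$ be random vectors in $\R^d$ with centered components in $\D$, and let $f$ be a test function. Assume that, almost surely,
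\begin{equation}\label{slep}
\sum_{i,j=1}^d\big(\Gamma_{G_i,G_j}-\Gamma_{F_i,F_j}\big)\,\partial_{ij}f(x)\ge0\qquad\text{for all }x\in\R^d .
\end{equation}
Then the following hold.
\begin{itemize}
\item[(a)] $\E f(\check F)\le\E f(2\widehat G)$.
\item[(b)] If all components of $F$ and $G$ lie in one chaos, then $\E f(F)\le\E f(2\sigma G)$.
\item[(c)] If $F$ has components in $\cP_p$ and $G$ in $\cP_q$, then $\E f(F)\le\E f(2pq\,\sigma G)$.
\end{itemize}
\end{thm}

\begin{cor}\label{convex}
If $\Gamma_{\langle\theta,F\rangle,\langle\theta,F\rangle}\le\Gamma_{\langle\theta,G\rangle,\langle\theta,G\rangle}$ almost surely for each $\theta\in\R^d$, then (a)--(c) hold for every convex $f:\R^d\to\R$. In case (b), in particular,
\[
\big(\E\|F\|^r\big)^{1/r}\le2\big(\E\|G\|^r\big)^{1/r}
\]
for every norm on $\R^d$ and every $r\ge1$.
\end{cor}

\begin{rem}
The factor $2$ in (b) is optimal on every even chaos. To see this, take $f=\max$ and the fields of Section \ref{sharp}, whose $\Gamma$-matrices coincide.
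\end{rem}

\noindent\textit{Proof of Theorem \ref{slepthm}.} Condition \eqref{slep} says that $[F,F]_x\le[G,G]_x$ for all $x$. So (a) is \eqref{generalf}, and (b) is \eqref{chaosf} with $\kappa=2$. For (c), apply (a) to the pair $(pF,pG)$ and use Lemma \ref{rot} twice:
\[
\E f(F)\le\E f(p\check F)\le\E f(2p\widehat G)\le\E f(2pq\,\sigma G).\tag*{\qed}
\]

\noindent\textit{Proof of the corollary.} By continuity in $\theta$, the hypothesis holds almost surely for all $\theta$ at once. Diagonalizing the Hessian gives \eqref{slep} for every test function. A Lipschitz convex function is a uniform limit of test functions, by mollification. A general convex function is an increasing limit of Lipschitz convex functions, so monotone convergence completes the proof.\qed

\section{Failure of comparison in unbounded degree}\label{CE}

We now show that some hypothesis beyond \eqref{order} is needed for \eqref{question}, even when $T$ has two points. Let $C_n$ be the least constant for which \eqref{order} implies \eqref{question} for all fields $F,G$ in $\cP_n$.

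\begin{thm}\label{counter}
\begin{itemize}
\item[(a)] There is no finite $C$ for which \eqref{order} implies \eqref{question} for all fields. This remains so if $T$ has two points and all the variables are bounded smooth functions of one Gaussian variable.
\item[(b)] For each $\gamma<1/4$ and all large $n$, one has $n^\gamma\le C_n\le n^2$.
\end{itemize}
\end{thm}

\noindent\textit{Proof.}

\emph{Step 1: reduction.} Take $T=\{0,1\}$, $F_0=G_0=0$, $F_1=X$ and $G_1=Y$. Then $M(F)=\frac12\E|X|$ and $M(G)+M(-G)=\E|Y|$, and \eqref{order} reads $\Gamma_{X,X}\le\Gamma_{Y,Y}$. Let $\xi\in\cH_1$ be standard. If $g$ is odd and smooth, and $g'$ has polynomial growth, then
\[
\Gamma_{g(\xi),g(\xi)}=g'(\xi)\,Rg(\xi),\qquad Rg(x)=e^{x^2/2}\int_x^\infty g(y)e^{-y^2/2}dy=\int_0^\infty g(x+y)e^{-xy-y^2/2}dy .
\]
This is because $w=Rg$ is the solution of polynomial growth of $xw-w'=g$. Both $g'$ and $Rg$ are even, so we only consider $x\ge0$. There $|Rg(x)|\le\min(\sqrt{\pi/2},1/x)\sup_{y\ge x}|g(y)|$.

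\emph{Step 2: proof of (a).} Fix odd, non-decreasing $C^\infty$ functions $\psi$ and $\chi$ with $\psi=1$ on $[1,\infty)$, $\chi=0$ on $[0,4]$ and $\chi=1$ on $[5,\infty)$. For $0<\eps\le1/20$, put $K=\sqrt{2/\eps}$ and
\[
u(x)=\psi(x/\eps),\qquad v(x)=K\big(\psi(x/\eps)-(1+\eps)\chi(x/\eps)\big).
\]
Thus $v$ rises from $0$ to $K$ on $[0,\eps]$, stays at $K$ until $4\eps$, falls on $[4\eps,5\eps]$, and equals $-K\eps$ afterwards. We claim that
\begin{equation}\label{uv}
u'Ru\le v'Rv .
\end{equation}
For $x\in[0,\eps]$,
\[
\int_x^\infty v(y)e^{-y^2/2}dy\ge K\eps\big(3e^{-8\eps^2}-\sqrt{\pi/2}\big)\ge K\eps .
\]
Since $v'=Ku'\ge0$ on this interval, we get $v'Rv\ge K^2\eps\,u'=2u'\ge u'Ru$. For $x\in[4\eps,5\eps]$,
\[
\int_x^\infty v(y)e^{-y^2/2}dy\le K\eps-K\eps\big(\sqrt{\pi/2}-5\eps\big)\le0 .
\]
Since $v'\le0=u'$ there, \eqref{uv} holds again. At all other $x\ge0$, $u'=v'=0$. This proves \eqref{uv}. On the other hand,
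\begin{equation}\label{norms}
\E|u(\xi)|\ge1-\eps,\qquad\E|v(\xi)|\le K\,\mathbf P(|\xi|\le5\eps)+K\eps\le5\sqrt{2\eps}.
\end{equation}
Part (a) follows by taking $X=u(\xi)$, $Y=v(\xi)$ and letting $\eps\to0$.

\emph{Step 3: polynomial approximation.} The upper bound in (b) is Corollary \ref{poly}. For the lower bound, fix $\alpha\in(0,1/2)$ and let $n$ be odd and large. Set
\[
\eps=n^{-\alpha},\qquad \ell=16\sqrt n,\qquad\eta=n^{-10}.
\]
Jackson's theorem \cite[Chapter 7]{DL} states that, for $n>k+1$, a $C^k$ function $g$ on $[-\ell,\ell]$ is within $c_k(\ell/n)^k\|g^{(k)}\|_\infty$ of a polynomial of degree at most $n-1$, uniformly on that interval. For $g=u'$ and $g=v'$, this error is $O(n^{1+k(\alpha-1/2)})$. Fix $k$ large, take the even parts of the approximants, and integrate from $0$. We obtain odd polynomials $u_n,v_n$ of degree at most $n$ with
\[
|u_n-u|,\ |u_n'-u'|,\ |v_n-v|,\ |v_n'-v'|\le\eta\qquad\text{on }[-\ell,\ell].
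\]
Since $K/\eps=o(n)$, the functions $u,v,u_n,v_n$ and their derivatives are bounded by $n$ on $[-\ell,\ell]$.

By the extremal property of Chebyshev polynomials, a polynomial of degree at most $m$ which is bounded by $n$ on $[-\ell,\ell]$ is bounded by $n(2x/\ell)^m$ for $x\ge\ell$. In particular,
\begin{equation}\label{cheb}
|u_n(x)|,|v_n(x)|\le n(4x/\ell)^n,\qquad|u_n'(x)|,|v_n'(x)|\le n(4x/\ell)^{n-1}\qquad(x\ge\ell/2).
\end{equation}
If $0\le x\le\ell/2$ and $x+y\ge\ell$, then $x+y\le2y$, and the same property gives $|u_n-u|(x+y)\le2n(4y/\ell)^n$. The same bound holds for $|v_n-v|$. As $\int_0^\infty y^ne^{-y^2/2}dy\le2n^{n/2}$, we deduce that
\begin{equation}\label{Rerr}
R|u_n-u|,\ R|v_n-v|\le\sqrt{\pi/2}\,\eta+4n4^{-n}\le2\eta\qquad\text{on }[0,\ell/2].
\end{equation}

\emph{Step 4: restoring the inequality.} Let $h(x)=(x/(2\sqrt n))^n$ and $w_n=v_n+h$. We have
\[
R(x^n)=x^{n-1}+(n-1)x^{n-3}+(n-1)(n-3)x^{n-5}+\cdots .
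\]
Hence $h'/n\le Rh\le h'$ on $[\sqrt n,\infty)$. By monotonicity, $h'$ and $Rh$ lie in $[0,\sqrt n\,2^{-n}]\subset[0,\eta]$ on $[0,\sqrt n]$. We now check that
\begin{equation}\label{polyineq}
u_n'Ru_n\le w_n'Rw_n+\eps .
\end{equation}

On $[0,\sqrt n]$, the functions $u_n',Ru_n,w_n',Rw_n$ are within $3\eta$ of $u',Ru,v',Rv$, and the latter are bounded by $n$. So \eqref{polyineq} follows from \eqref{uv}, because $n\eta=o(\eps)$.

On $[\sqrt n,\ell/2]$ we have $u'=v'=0$. Thus $|u_n'Ru_n|\le2\eta$, $|v_n'|\le\eta$, and $|Rv_n|\le b:=K\eps/\sqrt n+2\eta$. Therefore
\[
w_n'Rw_n\ge\frac{(h')^2}{n}-(b+\eta)h'-b\eta\ge-\frac n4(b+\eta)^2-b\eta=-\frac\eps2-o(\eps),
\]
and \eqref{polyineq} holds.

On $[\ell/2,\infty)$, \eqref{cheb} gives $|u_n|,|v_n|\le h/4$ and $|u_n'|,|v_n'|\le h'/4$. It follows that $|Ru_n|,|Rv_n|\le Rh/4$ there, and $w_n'Rw_n\ge\frac9{16}h'Rh\ge u_n'Ru_n$.

\emph{Step 5: conclusion.} Let $\tilde\xi\in\cH_1$ be standard and independent of $\xi$. Put $X=u_n(\xi)$ and $Y=w_n(\xi)+\sqrt\eps\,\tilde\xi$. Both are in $\cP_n$, and \eqref{polyineq} says that $\Gamma_{X,X}\le\Gamma_{Y,Y}$. Combine \eqref{norms}, the bound \eqref{Rerr} at $x=0$, and $\E|h(\xi)|\le2^{-n}$. This gives $\E|X|\ge1-o(1)$ and $\E|Y|\le9\sqrt\eps$. So $C_n\ge n^{\alpha/2}/20$ for large odd $n$. Since $C_n$ is non-decreasing and $\alpha<1/2$ is arbitrary, (b) follows.\qed

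\begin{rem}
In Step 2, $\E|\check X|=\sqrt{2/\pi}\,\E|Ru(\xi)|$ stays bounded away from $0$. Hence $M(\widehat G)$ cannot be replaced in Theorem \ref{general} by a multiple of $M(G)+M(-G)$. We do not know whether $M(\check F)$ can be replaced there by a fixed multiple of $M(F)$; this would remove the bound on the degree of $F$ from Corollary \ref{poly}. We have also not determined the exact growth of $C_n$, nor the best constant in Theorem \ref{chaos} when $p\ne q$ or when $p=q\ge3$ is odd.
\end{rem}

\end{document}
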